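\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\kk}{\mathbb{K}}
\newcommand{\calp}{\mathcal{P}}
\newcommand{\calr}{\mathcal{R}}
\newcommand{\cals}{\mathcal{S}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\trop}{trop}
\DeclareMathOperator{\cm}{CM}
\DeclareMathOperator{\clade}{clade}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\diam}{diam}

\title{Diameters and the tropical Cayley-Menger variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bernstein and Krone proved that the tropical Cayley-Menger variety of $n$ points in the plane
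is the set of sums of two ultrametrics, and that it is a simplicial fan whose cones are
indexed by the unions of the clade sets of two rooted trees.
We give a short, self-contained proof.
The fan structure follows from one formula, which recovers the weight of each clade from the
diameters of sets of leaves.
\end{abstract}

\maketitle

The squared distances among $n$ points in the plane parameterize the Cayley-Menger variety
$\cm_n^2$, also called the \emph{Pollaczek-Geiringer variety}.
Its algebraic matroid governs the generic rigidity of graphs in the plane.
Bernstein and Krone \cite{BK} showed that its tropicalization consists of the sums of two
ultrametrics, and is therefore a union of cones coming from pairs of rooted trees.
Their main theorem \cite[Theorem 3.4]{BK} says that these cones form a simplicial fan,
isomorphic to what they call the \emph{tree pair complex}.
We prove both statements directly from the definitions.

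The proof of the fan structure in \cite{BK} has three stages.
The dimension of each cone is found by counting the components of a bipartite graph on the clades.
Equations and inequalities for the cone are then derived from the poset of intersections of clades.
Finally, these are used in an induction through facets to show that two cones meet in a common face.
We know of no other proof in the literature.
The tropical proof of Laman's theorem in \cite{BK} does not depend on the fan structure,
and we do not revisit it; for later proofs and generalizations, see Bernstein \cite{Ber} and
Antolini, Dewar, and Tanigawa \cite{ADT}.

We replace all three stages with one identity.
A point $\delta$ in one of the cones is given by weights $w_C$ on the clades of two trees,
and we show that every set $A$ of at least two leaves satisfies
\[
    \max_{ij \subseteq A} \delta_{ij} = -\sum_{C \supseteq A} w_C.
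\]
This is a triangular system for the weights, and its left side does not mention the trees.
So $\delta$ determines its weights, whichever cone it is viewed in.
That is exactly what it means for the cones to form a simplicial fan.

The idea behind this comes from cluster analysis.
The clades of two trees form a \emph{weak hierarchy} in the sense of Bandelt and Dress \cite{BD},
who showed that a weighted weak hierarchy can be reconstructed from the total weights
of the clusters containing each pair.
Our Lemma~\ref{lem:pair} is a special case of \cite[Lemma 1]{BD}, and
Proposition~\ref{prop:diam} is a form of their reconstruction principle.
An equivalent of Lemma~\ref{lem:pair} also appears, with a longer proof, as one of the steps
in \cite[Lemma 3.10]{BK}.
Our contribution is to observe that this principle gives the entire fan structure,
and to write out an argument that needs none of the surrounding theory from either paper.

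Section~\ref{sec:prelim} fixes notation and parameterizes $\cm_n^2$.
Section~\ref{sec:dim1} recalls, with proof, how ultrametrics arise from points on a line.
The material in both is standard.
The theorems of Bernstein and Krone are proved in Section~\ref{sec:dim2}.

\section{Preliminaries}\label{sec:prelim}

Fix $n \ge 2$. We abbreviate a subset $\{i_1,\dots,i_r\}$ of $[n]$ to $i_1\cdots i_r$;
in particular, $ij$ always denotes a two-element set.
The variety $\cm_n^2 \subseteq \cc^{\binom{[n]}{2}}$ is the Zariski closure of the set of vectors
$z$ of the form
\begin{equation}\label{eqn:dist}
    z_{ij} = (p_i-p_j)^2 + (q_i-q_j)^2
\end{equation}
with $p,q \in \rr^n$.

Let $\kk = \cc\{\!\{t\}\!\}$ be the algebraically closed field of Puiseux series.
As in \cite{BK}, we use the max convention: for nonzero $a \in \kk$, the least exponent of $t$
in $a$ is $-\val(a)$, and $\val(0) = -\infty$.
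Thus $\val(ab) = \val(a)+\val(b)$ and $\val(a+b) \le \max\{\val(a),\val(b)\}$.
A \emph{$\kk$-point} of a complex affine variety $X$ is a zero of the ideal of $X$ with
coordinates in $\kk$.
The \emph{tropicalization} $\trop(X)$ is the Euclidean closure of the set of coordinatewise
valuations of those $\kk$-points that have no zero coordinate.

The first lemma combines the change of variables used by Capco et al.\ \cite{CGGKLS}
with the classical passage from distances to a quadratic form \cite{Sch}.

\begin{lemma}\label{lem:param}
    The $\kk$-points of $\cm_n^2$ are exactly the vectors $z$ with
    $z_{ij} = (x_i-x_j)(y_i-y_j)$ for some $x,y \in \kk^n$.
\end{lemma}
\begin{proof}
    By the invertible substitution $x = p+\sqrt{-1}\,q$, $y = p-\sqrt{-1}\,q$,
    these are the vectors \eqref{eqn:dist} with $p,q \in \kk^n$.
    A polynomial that vanishes on \eqref{eqn:dist} for all real $p,q$ does so identically,
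    so they are all $\kk$-points.

    For the converse, attach to any $z$ the quadratic form $Q_z(u) = -\sum_{i<j} z_{ij}u_iu_j$
    on the hyperplane $\sum_i u_i = 0$.
    If $z$ is given by \eqref{eqn:dist}, expanding shows that
    $Q_z(u) = (p\cdot u)^2+(q\cdot u)^2$, which has rank at most two.
    This rank bound is expressed by the vanishing of minors, which are polynomials in $z$,
    so it holds at every $\kk$-point $z$ of $\cm_n^2$.
    Diagonalizing over $\kk$ then gives $p,q \in \kk^n$ with
    $Q_z(u) = (p\cdot u)^2+(q\cdot u)^2$.
    Evaluating at the difference $u = e_i-e_j$ of two standard basis vectors
    gives \eqref{eqn:dist}.
\end{proof}

Let $\calp$ be the family of subsets of $[n]$ with at least two elements.
Our rooted trees have leaf set $[n]$, and each internal vertex has at least two children.
The leaves descending from an internal vertex of $T$ form a \emph{clade},
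which we identify with that vertex, and $\clade(T)$ is the family of all clades.
The families $\clade(T)$ are precisely the subfamilies of $\calp$ that contain $[n]$
and in which any two members are nested or disjoint.

\begin{defn}\label{defn:cones}
    For $C \in \calp$, let $v_C \in \rr^{\binom{[n]}{2}}$ have $ij$ coordinate $1$ if
    $ij \subseteq C$ and $0$ otherwise.
    Suppose $[n] \in \cals \subseteq \calp$.
    A \emph{weighting of $\cals$} is a vector $w \in \rr^{\calp}$ that vanishes outside $\cals$
    and has $w_C \ge 0$ for all $C \neq [n]$. We put
    \[
        \delta(w) = -\sum_{C \in \calp} w_Cv_C,
        \qquad
        K_\cals = \{\delta(w) : w \text{ is a weighting of } \cals\},
    \]
    and write $K_T$ for $K_{\clade(T)}$.
\end{defn}

Each $K_\cals$ is a finitely generated cone, hence closed, and it contains the line spanned by
the all-ones vector $v_{[n]}$.
By definition, $K_\cals + K_{\cals'} = K_{\cals\cup\cals'}$.

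\section{Tropical distances in dimension 1}\label{sec:dim1}

Let $U_n$ be the set of \emph{ultrametrics}, meaning the vectors $\delta \in \rr^{\binom{[n]}{2}}$,
with entries of any sign, such that $\delta_{ij} \le \max\{\delta_{ik},\delta_{jk}\}$
for all distinct $i,j,k$. Let
\[
    V_n = \{(\val(x_i-x_j))_{ij} : x \in \kk^n \text{ has distinct coordinates}\}.
\]
The next statement is a theorem of Ardila and Klivans \cite{AK}, together with the usual
representation of ultrametrics on trees \cite[Chapter 7]{SS}.
We include a proof for completeness.

\begin{prop}\label{prop:ultra}
    We have $\overline{V_n} = U_n = \bigcup_T K_T$, where $T$ ranges over rooted trees.
\end{prop}
\begin{proof}
    We show that $\overline{V_n} \subseteq U_n \subseteq \bigcup_T K_T \subseteq \overline{V_n}$.
    The first inclusion holds because $x_i-x_j = (x_i-x_k)+(x_k-x_j)$ and $U_n$ is closed.

    Let $\delta \in U_n$ take the values $a_1 < \dots < a_m$.
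    For each $k$, the condition ``$i=j$ or $\delta_{ij} \le a_k$'' is an equivalence relation
    on $[n]$. Let $\Pi_k$ be the set of its classes of size at least two.
    The relations get coarser as $k$ grows and $\Pi_m = \{[n]\}$,
    so $\bigcup_k \Pi_k = \clade(T)$ for a tree $T$.
    Telescoping in each coordinate gives
    \[
        \delta = a_mv_{[n]} - \sum_{k<m}\,\sum_{C \in \Pi_k} (a_{k+1}-a_k)\,v_C \in K_T.
    \]

    Finally, let $w$ be a rational weighting of $\clade(T)$ that is positive on all clades
    other than $[n]$. The points $\delta(w)$ of this kind are dense in $K_T$.
    The numbers $h(C) = \sum_{D \supseteq C} w_D$ strictly increase as the clade $C$ moves away
    from the root.
    Number the children of each clade $C$, and for $i \in C$ let $c(C,i)$ be the number of the
    child leading to $i$. Put
    \[
        x_i = \sum_{C \in \clade(T),\ C \ni i} c(C,i)\,t^{h(C)}.
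    \]
    Let $C$ be the smallest clade containing $ij$.
    In $x_i-x_j$, the terms from clades above $C$ cancel, the term from $C$ survives,
    and all other terms have larger exponents.
    Hence $\val(x_i-x_j) = -h(C) = \delta(w)_{ij}$, and so $\delta(w) \in V_n$.
\end{proof}

\section{The tropical Pollaczek-Geiringer variety and its fan}\label{sec:dim2}

\begin{defn}[\cite{BK}]
    The \emph{tree pair complex} $\tp(n)$ consists of the families
    $\clade(T_1)\cup\clade(T_2)$, for rooted trees $T_1$ and $T_2$, ordered by inclusion.
\end{defn}

If $\cals \in \tp(n)$ and $[n] \in \calr \subseteq \cals$, then $\calr \in \tp(n)$,
since each $\calr \cap \clade(T_k)$ is again the clade family of a tree.
So $\tp(n)$ is an abstract simplicial complex once we ignore the set $[n]$,
which belongs to all of its members.
Correspondingly, and as in \cite{BK}, cones are called simplicial if they are so modulo the
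line $\rr v_{[n]}$.

We first identify $\trop(\cm_n^2)$ as a set.

\begin{thm}[{\cite[Theorem 3.1]{BK}}]\label{thm:sum}
    We have $\trop(\cm_n^2) = U_n+U_n = \bigcup_{\cals \in \tp(n)} K_\cals$.
\end{thm}
\begin{proof}
    By Proposition~\ref{prop:ultra}, $U_n+U_n$ is the union of the finitely many cones
    $K_{T_1}+K_{T_2} = K_{\clade(T_1)\cup\clade(T_2)}$, so it is closed,
    and $V_n+V_n$ is a dense subset of it.
    By Lemma~\ref{lem:param}, the closure of $V_n+V_n$ is $\trop(\cm_n^2)$.
\end{proof}

Here is the main theorem. Its proof follows a lemma and a proposition.

\begin{thm}[{\cite[Theorem 3.4]{BK}}]\label{thm:main}
    The cones $K_\cals$ with $\cals \in \tp(n)$ form a simplicial fan that has support
    $\trop(\cm_n^2)$ and is isomorphic to $\tp(n)$.
    More precisely, for all $\cals,\cals' \in \tp(n)$:
    \begin{enumerate}
        \item\label{item:indep} the vectors $v_C$ with $C \in \cals$ are linearly independent,
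        \item\label{item:meet} $K_\cals \cap K_{\cals'} = K_{\cals\cap\cals'}$, and
        \item\label{item:order} $K_\cals \subseteq K_{\cals'}$ if and only if
        $\cals \subseteq \cals'$.
    \end{enumerate}
\end{thm}

\begin{lemma}\label{lem:pair}
    Let $\cals \in \tp(n)$ and $A \in \calp$.
    There is a pair $ij \subseteq A$ such that every member of $\cals$ containing $ij$
    contains $A$.
\end{lemma}
\begin{proof}
    Choose a minimal $B \subseteq A$ with $|B| \ge 2$ such that every member of $\cals$
    containing $B$ contains $A$.
    Suppose $B$ has three distinct elements $b_1,b_2,b_3$.
    By minimality, for each $k$ some $C_k \in \cals$ contains $B\setminus\{b_k\}$ but not $A$,
    and so it omits $b_k$.
    No two of $C_1,C_2,C_3$ are nested or disjoint, yet two of them are clades of the same tree.
    This contradiction shows that $|B| = 2$.
\end{proof}

For $\delta \in \rr^{\binom{[n]}{2}}$, the \emph{diameter} of $A \in \calp$ is
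$\diam_\delta(A) = \max_{ij \subseteq A}\delta_{ij}$.

\begin{prop}\label{prop:diam}
    Let $w$ be a weighting of $\cals \in \tp(n)$ and let $\delta = \delta(w)$. Then
    \begin{equation}\label{eqn:diam}
        \diam_\delta(A) = -\sum_{C \supseteq A} w_C \qquad \text{for all } A \in \calp.
    \end{equation}
    Consequently, if $w'$ is a weighting of any $\cals' \in \tp(n)$ and $\delta(w') = \delta(w)$,
    then $w' = w$.
\end{prop}
\begin{proof}
    Every pair $ij \subseteq A$ satisfies
    \[
        \delta_{ij} = -\sum_{C \supseteq ij} w_C \le -\sum_{C \supseteq A} w_C,
    \]
    because a set $C$ that does not contain $A$ differs from $[n]$ and so has $w_C \ge 0$.
    The pair from Lemma~\ref{lem:pair} gives equality, which proves \eqref{eqn:diam}.
    Now rewrite \eqref{eqn:diam} as $w_A = -\diam_\delta(A) - \sum_{C \supsetneq A} w_C$.
    The same recursion holds for $w'$, so $w_A = w'_A$ by downward induction on $|A|$.
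\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
    Separating the positive and negative coefficients of a linear relation among the $v_C$,
    $C \in \cals$, gives weightings $w,w'$ of $\cals$ with disjoint supports and
    $\delta(w) = \delta(w')$.
    Proposition~\ref{prop:diam} forces $w = w' = 0$, which proves \eqref{item:indep}.

    A point of $K_\cals \cap K_{\cals'}$ comes from a weighting of $\cals$ and from a weighting
    of $\cals'$.
    By Proposition~\ref{prop:diam} these coincide, so they vanish outside $\cals\cap\cals'$.
    This gives the nontrivial inclusion in \eqref{item:meet}.
    If $K_\cals \subseteq K_{\cals'}$ and $C \in \cals$, the same reasoning applied to the point
    $-v_C$ shows that $C \in \cals'$. This is the nontrivial direction of \eqref{item:order}.

    By \eqref{item:indep}, each $K_\cals$ is simplicial, and its faces are the cones $K_\calr$
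    with $[n] \in \calr \subseteq \cals$. All such $\calr$ lie in $\tp(n)$.
    By \eqref{item:meet}, any two of the cones meet in a common face, so they form a fan.
    Its face poset is $\tp(n)$ by \eqref{item:order}, and its support is $\trop(\cm_n^2)$ by
    Theorem~\ref{thm:sum}.
\end{proof}

The proof is now complete. We end by showing how to compute with \eqref{eqn:diam}.

\begin{ex}
    Let $n = 4$ and
    $(\delta_{12},\delta_{13},\delta_{14},\delta_{23},\delta_{24},\delta_{34}) = (7,6,10,9,5,10)$.
    The set $1234$ has diameter $10$, so $w_{1234} = -10$.
    The triple $123$ has diameter $9$ and the other triples have diameter $10$,
    so $w_{123} = 1$ and the other triples have weight zero.
    Among the pairs, the nonzero weights are $w_{12} = 2$, $w_{13} = 3$, and $w_{24} = 5$.
    Thus $\delta$ lies in the relative interior of $K_{T_1}+K_{T_2}$,
    where $\clade(T_1) = \{12,123,1234\}$ and $\clade(T_2) = \{13,24,1234\}$.
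\end{ex}

\begin{rmk}
    We did not need equations and inequalities for $K_\cals$, but \eqref{eqn:diam} supplies them
    (compare \cite[Proposition 3.12]{BK}).
    Fix $\cals \in \tp(n)$, choose a pair $\pi(A)$ as in Lemma~\ref{lem:pair} for each
    $A \in \calp$, and define linear forms
    \[
        \ell_C(\delta) = -\sum_{A \supseteq C} (-1)^{|A\setminus C|}\,\delta_{\pi(A)}.
    \]
    On $K_\cals$ we have $\delta_{\pi(A)} = \diam_\delta(A)$, so M\"obius inversion of
    \eqref{eqn:diam} gives $\ell_C(\delta(w)) = w_C$ for every weighting $w$ of $\cals$.
    Hence $K_\cals$ is cut out by the linear equations
    $\delta = -\sum_{C \in \cals}\ell_C(\delta)v_C$ and the inequalities $\ell_C(\delta) \ge 0$
    for $C \in \cals\setminus\{[n]\}$.
\end{rmk}

\begin{thebibliography}{9}
\footnotesize

\bibitem{ADT}
D.~Antolini, S.~Dewar, and S.~Tanigawa.
Dilworth truncations and Hadamard products of linear spaces.
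arXiv:2508.04798, 2025.

\bibitem{AK}
F.~Ardila and C.~J. Klivans.
The Bergman complex of a matroid and phylogenetic trees.
\emph{J. Combin. Theory Ser. B}, 96(1):38--49, 2006.

\bibitem{BD}
H.-J. Bandelt and A.~W.~M. Dress.
Weak hierarchies associated with similarity measures---an additive clustering technique.
\emph{Bull. Math. Biol.}, 51(1):133--166, 1989.

\bibitem{Ber}
D.~I. Bernstein.
Generic symmetry-forced infinitesimal rigidity: translations and rotations.
\emph{SIAM J. Appl. Algebra Geom.}, 6, 2022. arXiv:2003.10529.

\bibitem{BK}
D.~I. Bernstein and R.~Krone.
The tropical Cayley-Menger variety.
\emph{SIAM J. Discrete Math.}, 33, 2019.
Statement numbers refer to arXiv:1812.09370.

\bibitem{CGGKLS}
J.~Capco, M.~Gallet, G.~Grasegger, C.~Koutschan, N.~Lubbes, and J.~Schicho.
The number of realizations of a Laman graph.
\emph{SIAM J. Appl. Algebra Geom.}, 2(1):94--125, 2018.

\bibitem{Sch}
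I.~J. Schoenberg.
Remarks to Maurice Fr\'echet's article ``Sur la d\'efinition axiomatique d'une classe d'espace
distanci\'es vectoriellement applicable sur l'espace de Hilbert''.
\emph{Ann. of Math.}, 36(3):724--732, 1935.

\bibitem{SS}
C.~Semple and M.~Steel.
\emph{Phylogenetics}.
Oxford University Press, 2003.

\end{thebibliography}

\end{document}
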